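\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\partial}}
\newcommand{\tr}{\operatorname{Tr}_s}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Db}{D^b_{\mathrm{Coh}}(X)}

\begin{document}
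\title{A short proof of the invariance of Bott--Chern classes of cohesive modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Qiang attached Bott--Chern characteristic classes to Block's cohesive modules
and proved that they are invariant under homotopy equivalence, so that they are
defined for coherent sheaves. We derive this theorem, for every convergent
power series, from two applications of one commutator identity. The proof uses
no variation of metrics, no heat asymptotics and no singular integral.
Independence of the metric comes out as a special case, and the
$\delbar\del$-primitives are given in closed form.
\end{abstract}

\tableofcontents

\section{Introduction}

A coherent sheaf on a compact complex manifold $X$ may have no finite
resolution by holomorphic vector bundles \cite{Voisin}, so classical
Chern--Weil theory does not apply to it. Block \cite{Block} showed that it is
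nevertheless represented by a cohesive module, that is, a graded smooth bundle
with a flat $\delbar$-superconnection, unique up to homotopy equivalence. A
Hermitian metric on a cohesive module determines a Chern superconnection with
curvature $\R$, and hence closed forms $\tr f(\R)$. The main result of Qiang's
paper \cite{Qiang} is that these forms give invariants of the sheaf.

\begin{theorem}[Qiang]\label{intro main}
Let $E$ and $F$ be homotopy equivalent cohesive modules, equipped with
arbitrary Hermitian metrics. For every convergent power series $f(T)$, the
forms $\tr f(\R_E)$ and $\tr f(\R_F)$ have the same Bott--Chern class.
\end{theorem}

The proof in \cite{Qiang} rests on three deformations. The first varies the
metric. The second rescales an acyclic module and uses the decay of
$\tr e^{-\R_t}$ as $t\to\infty$; it is carried out for $f(T)=e^{-T}$. The third
degenerates a mapping cone to a direct sum and removes a singularity from the
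resulting integral. Bismut, Shen and Wei \cite[Section 8]{BSW} treat the Chern
character by what they describe as essentially the same methods, allowing more
general metrics. Bondal and Rosly \cite{BR} constructed the classes
independently from the forms $\tr\R^m$, and showed that the $m$-th class is
represented by an $(m,m)$-form. In the recent account \cite{KSY}, the formula
for a cone is again obtained by varying the metric.

We keep Qiang's reduction to acyclic modules and mapping cones, but settle both
cases by substitution into a single identity.

Section 2 contains the definitions and the construction of the Chern
superconnection. In Section 3 we prove the identity and apply it to the grading
operator $N$ of the module. This gives the following formula, in which the
superscripts select a bidegree.

\begin{proposition}\label{intro euler}
If $g$ is holomorphic on a disc or half-plane containing the spectrum of $\R$,
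then
\[
\tr\{\R g'(\R)-p\,g(\R)\}^{(p,p)}=\delbar\del\,\tr\{Ng'(\R)\}^{(p-1,p-1)} .
\]
\end{proposition}

So the $(p,p)$-part of $\tr f(\R)$ is $\delbar\del$-exact whenever the equation
$Tg'-pg=f$ can be solved on such a domain. Among power series the only
obstruction is the monomial $T^p$, which reduces the theorem to $f=T^p$.

Section 4 finishes the proof. For an acyclic module the spectrum of $\R$ is
positive, so the obstruction disappears: one takes $g=T^p\log T$. For a mapping
cone we apply the identity to the projection onto a summand and compare the
coefficients of two polynomials. Independence of the metric is the case of the
identity morphism and needs no proof of its own. The appendix derives the
remaining transgression formulas of \cite{Qiang}, which our proof does not use.

Several ingredients are classical. The commutator identity is the computation
behind the double transgression formula of Bott and Chern \cite{BC}. The use of
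a projection to split an extension also goes back to them, and was adapted to
cones in \cite{Qiang}. Proposition \ref{intro euler} is the number operator
formula of Bismut, Gillet and Soul\'e \cite{BGS}, extended to cohesive modules
in \cite{Qiang}, with the scaling parameter eliminated; the logarithm is
implicit in their zeta function regularization. Our contribution is to read
that formula as a differential equation for $g$, to make the cone computation
polynomial, and to observe that nothing else is then needed.

\section{Hermitian cohesive modules and their curvature}

\subsection{Cohesive modules}

Let $X$ be a complex manifold. Compactness is needed only in Corollary
\ref{derived}. Write $\A$ for the algebra of smooth complex forms on $X$. For a
$\mathbb Z$-graded smooth complex vector bundle $E$ of finite rank, we regard
the space $\A(E)$ of $E$-valued forms as a right $\A$-module, and identify
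$\A(\End E)$ with its algebra of $\A$-linear endomorphisms. Parities and
brackets refer to the total degree $|\cdot|$.

A \emph{$\delbar$-superconnection} is an odd operator $\bD''$ on $\A(E)$ with
$\bD''(s\omega)=(\bD''s)\omega+(-1)^{|s|}s\,\delbar\omega$. A
\emph{$\del$-superconnection} $\bD'$ is defined in the same way. The supertrace
$\tr\colon\A(\End E)\to\A$ vanishes on brackets \cite{Quillen}. In a local
frame, $\bD'$ and $\bD''$ differ from $\del$ and $\delbar$ by elements of
$\A(\End E)$. Hence
\begin{equation}\label{CW}
\del\tr B=\tr[\bD',B],\qquad \delbar\tr B=\tr[\bD'',B]
\qquad\text{for } B\in\A(\End E).
\end{equation}

\begin{definition}
A \emph{cohesive module} is a graded bundle $E$ with a
$\delbar$-superconnection $\bE''=\sum_{k\ge0}\bE''_k$ such that $(\bE'')^2=0$
and $\bE''_k$ maps $\A^{p,q}(E^d)$ to $\A^{p,q+k}(E^{d+1-k})$. We put
$v=\bE''_0$, and call $E$ \emph{acyclic} if the complex $(E_x,v)$ is exact for
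every $x\in X$.
\end{definition}

A morphism $\phi\colon E\to F$ of degree $j$ is an element of
$\bigoplus_k\A^{0,k}(\operatorname{Hom}^{j-k}(E,F))$, and its differential is
$\bF''\phi-(-1)^j\phi\,\bE''$. This is Block's dg-category, with all operators
extended from $(0,\bullet)$-forms to arbitrary forms. A \emph{homotopy
equivalence} is a closed morphism of degree zero that is invertible modulo
exact morphisms.

\subsection{The Chern superconnection}

Let $h$ be a Hermitian metric on $E$ for which the $E^d$ are mutually
orthogonal. We follow the conventions of \cite{Qiang}. For a $k$-form $\omega$
put $\omega^*=(-1)^{k(k+1)/2}\bar\omega$, so that
\begin{equation}\label{star}
(\omega\eta)^*=\eta^*\omega^*,\qquad
\delbar(\omega^*)=(-1)^{k+1}(\del\omega)^* .
\end{equation}
Extend $h$ to $\A(E)$ by $h(e\,\omega,e'\eta)=\omega^*h(e,e')\,\eta$. The
\emph{exotic degree} of $\A^{p,q}(E^d)$ is $d+q-p$; thus $\bE''$ raises it by
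one.

\begin{lemma}\label{chern}
There is a unique operator $\bE'$ on $\A(E)$ such that
\begin{equation}\label{adjoint}
h(\bE's,u)=h(s,\bE''u)-(-1)^{|s|}\delbar h(s,u)
\end{equation}
for all homogeneous $s,u$. It is a $\del$-superconnection with $(\bE')^2=0$. It
preserves $q$, lowers the exotic degree by one, and its component of form
degree zero is $v^*$.
\end{lemma}

\begin{proof}
The form $h(s,u)$ has the parity of $|s|+|u|$, so the right side of
\eqref{adjoint} is $\A$-linear in $u$. It therefore defines $\bE's$. Replacing
$s$ by $s\omega$ and using \eqref{star} gives the $\del$-Leibniz rule. Taking
for $s$ and $u$ sections of $E$ shows that $\bE'=\sum_k\bE'_k$, where $\bE'_k$
maps $\A^{p,q}(E^d)$ to $\A^{p+k,q}(E^{d+k-1})$ and $\bE'_0=v^*$. Finally,
\[
h(\bE'\bE's,u)=h(\bE's,\bE''u)+(-1)^{|s|}\delbar h(\bE's,u).
\]
By \eqref{adjoint}, the two terms on the right equal
$\mp(-1)^{|s|}\delbar h(s,\bE''u)$, and they cancel.
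\end{proof}

The sum $\bE=\bE'+\bE''$ is the \emph{Chern superconnection} of \cite{Qiang}.
Indeed, the unitarity condition $(-1)^{|s|}dh(s,u)=h(s,\bE u)-h(\bE s,u)$ has
two components for the exotic degree. One is \eqref{adjoint}, and the other is
obtained from it by applying $*$ and exchanging $s$ and $u$.

\subsection{Characteristic forms}\label{forms}

The curvature $\R=\bE^2=[\bE',\bE'']$ lies in $\A(\End E)$. Its component of
form degree zero is
\[
\Delta=vv^*+v^*v\ \ge 0 .
\]
Forms of positive degree generate a nilpotent ideal, so $\R$ and $\Delta$ have
the same spectrum at each point of $X$.

Let $U$ be an open disc, an open half-plane or $\mathbb C$, containing all
these spectra. For $g$ holomorphic on $U$, define
$g(\R)=\frac1{2\pi i}\oint g(z)(z-\R)^{-1}dz$. Near a given point of $X$ we may
integrate over the boundary of a fixed closed disc in $U$, on which $g$ is the
uniform limit of its Taylor polynomials. So $g(\R)$ is locally the $C^\infty$
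limit of these polynomials in $\R$, and it suffices to check the linear
identities below for $g=T^m$.

We call a power series $f(T)=\sum a_mT^m$ \emph{convergent} if its disc of
convergence is such a set $U$, so that $f(\R)$ is defined. Entire series are
convergent for every module and every metric.

Since $\bE'$ and $\bE''$ have square zero, both commute with $\R$. By
\eqref{CW}, the form $\tr f(\R)$ is therefore killed by $\del$ and $\delbar$.
It is a sum of forms of type $(p,p)$, because $\R$ preserves the exotic degree.
Hence it has a class in
\[
\bigoplus_p H^{p,p}_{BC}(X),\qquad
H^{p,p}_{BC}(X)=(\A^{p,p}\cap\ker d)\big/\delbar\del\A^{p-1,p-1}.
\]

\section{Transgression formulas}

\subsection{The commutator identity}

No metric appears in the following lemma.

\begin{lemma}\label{key}
Let $\bD'$ be a $\del$-superconnection and $\bD''$ a $\delbar$-superconnection
on $E$, both of square zero, and put $R=[\bD',\bD'']$. For every even
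$\gamma\in\A(\End E)$ and every $m\ge0$,
\begin{equation}\label{key eq}
\delbar\del\,\tr\{\gamma R^m\}=\tr\{[\bD',[\gamma,\bD'']]\,R^m\}.
\end{equation}
\end{lemma}

\begin{proof}
The operator $R=(\bD'+\bD'')^2$ is $\A$-linear and commutes with $\bD'$ and
$\bD''$. Applying \eqref{CW} twice gives
$\del\delbar\tr\{\gamma R^m\}=\tr\{[\bD',[\bD'',\gamma]]R^m\}$. Now change the
sign of both sides.
\end{proof}

\subsection{The grading operator}

Let $(E,h)$ be a Hermitian cohesive module, and let $N\in\A(\End E)$ act on
$E^d$ as multiplication by $d$.

\begin{proposition}\label{euler}
For $g$ holomorphic on $U$ and $p\ge0$,
\begin{equation}\label{euler eq}
\tr\{\R g'(\R)-p\,g(\R)\}^{(p,p)}=\delbar\del\,\tr\{Ng'(\R)\}^{(p-1,p-1)} .
\end{equation}
\end{proposition}

\begin{proof}
The case of a constant is trivial, so let $g=T^m$ with $m\ge1$. Let $Q$ be the
operator that multiplies forms of type $(\bullet,q)$ by $q$. Since $\bE''$
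raises $d+q$ by one and $\bE'$ preserves $q$, we have $[N+Q,\bE'']=\bE''$ and
$[Q,\bE']=0$. Hence
\[
[\bE',[N,\bE'']]=\R-[Q,\R].
\]
The bracket $[Q,\,\cdot\,]$ is a derivation of $\A(\End E)$ with
$\tr[Q,B]=Q\tr B$, so $Q\tr\R^m=m\tr\{[Q,\R]\R^{m-1}\}$. Lemma \ref{key} with
$\gamma=N$ now gives
\[
\delbar\del\,\tr\{N\,m\R^{m-1}\}=m\tr\R^m-Q\tr\R^m .
\]
Take the component of type $(p,p)$.
\end{proof}

We write
\[
\kappa_p(E,h)=(\tr\R^p)^{(p,p)} .
\]

\begin{corollary}\label{monomials}
For every convergent power series $f(T)=\sum a_mT^m$,
\[
[\tr f(\R)]=\sum_p a_p\,[\kappa_p(E,h)]
\]
in Bott--Chern cohomology.
\end{corollary}

\begin{proof}
Fix $p$. The series $g=\sum_{m\ne p}\frac{a_m}{m-p}T^m$ has the same radius of
convergence as $f$, and $Tg'-pg=f-a_pT^p$. Apply \eqref{euler eq}.
\end{proof}

\section{Invariance under homotopy equivalence}

\subsection{Acyclic modules}

\begin{proposition}\label{acyclic}
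If $E$ is acyclic, then for every metric $h$ and every $p\geq0$,
\[
\kappa_p(E,h)=\delbar\del\,\tr\{N\R^{p-1}(1+p\log\R)\}^{(p-1,p-1)} .
\]
\end{proposition}

\begin{proof}
The kernel of $\Delta$ at $x$ is isomorphic to the cohomology of $(E_x,v)$,
which is zero. So $\Delta>0$, and we may take $U=\{\operatorname{Re}T>0\}$. The
function $g=T^p\log T$ is holomorphic there and satisfies $Tg'-pg=T^p$. Apply
\eqref{euler eq}.
\end{proof}

\subsection{Mapping cones}

Let $\phi\colon E\to F$ be a closed morphism of degree zero, and let $h_E,h_F$
be any metrics. On the bundle $K^\bullet=F^\bullet\oplus E^{\bullet+1}$, with
the metric $h_K=h_F\oplus h_E$, consider
\[
\bK''(t)=\begin{pmatrix}\bF''&t\phi\\0&-\bE''\end{pmatrix},\qquad
\bK'=\begin{pmatrix}\bF'&0\\ \phi^*&-\bE'\end{pmatrix},
\]
where $h_E(\phi^*s,u)=h_F(s,\phi u)$. Since $\phi$ is closed, $\bK''(t)^2=0$
for all $t$. The cohesive module $(K,\bK''(1))$ is the \emph{mapping cone}
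$\Cone(\phi)$. By \eqref{adjoint}, $\bK'$ is the operator that Lemma
\ref{chern} attaches to $\bK''(1)$, so $(\bK')^2=0$.

We keep $\bK'$ fixed as $t$ varies. Then
\[
R(t)=[\bK',\bK''(t)]
\]
is an affine function of $t$, and $R(1)=\R_K$ is the curvature of the cone. Let
$P$ be the projection of $K$ onto $F$. For $p\ge1$, define forms $b_{p,j}$ by
\[
\tr\{P\,R(t)^{p-1}\}=\sum_{j=0}^{p-1}b_{p,j}\,t^j .
\]

\begin{proposition}\label{cone}
For every $p\ge0$,
\[
\tr\R_K^p-\tr\R_F^p+\tr\R_E^p
=\delbar\del\sum_{0<j<p}\frac pj\,b_{p,j}.
\]
\end{proposition}

\begin{proof}
The matrix $R(0)$ is triangular, with diagonal entries $\R_F$ and $\R_E$, and
the parity of $E$ is reversed in $K$. Hence
$\tr R(0)^p=\tr\R_F^p-\tr\R_E^p$. This settles $p=0$, so let $p\geq1$.

We have $[P,\bK''(t)]=t\frac d{dt}\bK''(t)$, and therefore
$[\bK',[P,\bK''(t)]]=t\frac d{dt}R(t)$. Lemma \ref{key} with $\gamma=P$ gives
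\[
t\frac d{dt}\tr R(t)^p=p\,\delbar\del\,\tr\{P\,R(t)^{p-1}\}.
\]
Both sides are polynomials in $t$. So for $j\ge1$ the coefficient of $t^j$ in
$\tr R(t)^p$ is $\frac pj\delbar\del b_{p,j}$, where $b_{p,j}=0$ for $j\ge p$.
These coefficients add up to $\tr R(1)^p-\tr R(0)^p$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $(E,h_E)$ and $(F,h_F)$ be Hermitian cohesive modules, and let $f$ be a
power series that is convergent for both. If $E$ and $F$ are homotopy
equivalent, then $[\tr f(\R_E)]=[\tr f(\R_F)]$ in Bott--Chern cohomology.
\end{theorem}

\begin{proof}
Let $\phi\colon E\to F$ be a homotopy equivalence. Discarding forms of positive
degree, we see that $\phi$ induces a homotopy equivalence
$(E_x,v_E)\to(F_x,v_F)$ at every point $x$. The cone of this map of complexes
is $(K_x,v_K)$, so $K=\Cone(\phi)$ is acyclic. Propositions \ref{acyclic} and
\ref{cone} give
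\begin{multline}\label{explicit}
\kappa_p(F,h_F)-\kappa_p(E,h_E)\\
=\delbar\del\Big(\tr\{N\R_K^{p-1}(1+p\log\R_K)\}
-\sum_{0<j<p}\frac pj\,b_{p,j}\Big)^{(p-1,p-1)} .
\end{multline}
The theorem follows from Corollary \ref{monomials}.
\end{proof}

Taking $E=F$ and $\phi=\mathrm{id}$ shows that $[\kappa_p(E,h)]$ does not
depend on $h$. We may therefore write $f(E)=\sum_pa_p[\kappa_p(E,h)]$. This is
the class of $\tr f(\R)$ whenever that form is defined. Proposition \ref{cone}
now says that
\begin{equation}\label{additive}
f(E)-f(F)+f(\Cone(\phi))=0
\end{equation}
for every closed morphism $\phi\colon E\to F$ of degree zero.

\begin{example}
Let $E=F$ be a holomorphic line bundle in degree zero, and let
$\phi=\mathrm{id}$. Then $\Delta_K=h_F/h_E$. For $p=1$, formula
\eqref{explicit} is the familiar identity
$\R_F-\R_E=\delbar\del\log(h_F/h_E)$.
\end{example}

To pass to sheaves we quote Block's theorem \cite[Theorem 4.3]{Block}; see also
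\cite[Section 6]{BSW} and \cite{BR}. It states that, for compact $X$, sending
$E$ to the complex of sheaves $(\A^{0,\bullet}(E),\bE'')$ is a triangulated
equivalence from the homotopy category of cohesive modules to $\Db$. Together
with Theorem \ref{main} and \eqref{additive}, it gives the following.

\begin{corollary}\label{derived}
If $X$ is compact, the classes $f(E)$ are defined on isomorphism classes of
objects of $\Db$ and are additive on distinguished triangles. In particular,
they are defined for coherent sheaves.
\end{corollary}

\begin{remark}
The heat kernel primitive of \cite{BGS,Qiang} corresponds to another choice of
$g$ in \eqref{euler eq}. On the right half-plane,
$g(T)=-\int_1^\infty e^{-tT}t^{-p-1}dt$ solves $Tg'-pg=e^{-T}$. Let $E$ be
acyclic, and let $\R_t$ be the curvature of
$\sum_kt^{(1-k)/2}(\bE'_k+\bE''_k)$. In bidegree $(p-1,p-1)$ we have
$\tr\{Ne^{-\R_t}\}=t^{1-p}\tr\{Ne^{-t\R}\}$, so \eqref{euler eq} becomes
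\[
\tr e^{-\R}=\delbar\del\int_1^\infty\tr\{Ne^{-\R_t}\}\frac{dt}t .
\]
\end{remark}

\appendix
\section{Variation of the metric}

For completeness we derive the two transgression formulas on the space of
metrics stated in \cite{Qiang}. The computation is the classical one for
holomorphic bundles \cite{BC,Donaldson,BGS}.

Let $h=h_0(H\cdot,\cdot)$ depend smoothly on parameters. Let $\delta$ be the
exterior derivative in the parameters, regarded as an odd operator, and put
$\theta=H^{-1}\delta H$. Write $D'=[\bE',\,\cdot\,]$ and
$D''=[\bE'',\,\cdot\,]$. For $g=T^m$ put
$g(\R;a)=\sum_{i=1}^m\R^{i-1}a\R^{m-i}$, and extend this linearly to power
series.

\begin{proposition}
For convergent power series $f$ and $g$,
\begin{align}
\delta\tr f(\R)&=\delbar\del\,\tr\{f'(\R)\theta\},\label{BC formula}\\
\delta\tr\{g(\R)\theta\}&=\tfrac12\delbar\tr\{g(\R;D'\theta)\theta\}
-\tfrac12\del\tr\{g(\R;D''\theta)\theta\}.\label{D formula}
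\end{align}
\end{proposition}

\begin{proof}
We may assume that $f$ and $g$ are monomials. By \eqref{adjoint},
$\bE'_h=H^{-1}\bE'_{h_0}H$. Hence $\delta\bE'=-D'\theta$ and
$\delta\R=D''D'\theta$, and \eqref{BC formula} follows from \eqref{CW}.

The pairing $\langle a,b\rangle=\tr\{g(\R;a)b\}$ is symmetric on even elements
such as $D'\theta$ and $D''\theta$. Using \eqref{CW} and
$D'D''+D''D'=[\R,\,\cdot\,]$, we get
\[
\delbar\langle D'\theta,\theta\rangle-\del\langle D''\theta,\theta\rangle
=\langle D''D'\theta-D'D''\theta,\theta\rangle
=2\langle\delta\R,\theta\rangle-\langle[\R,\theta],\theta\rangle .
\]
Since $\theta$ is odd,
$\langle[\R,\theta],\theta\rangle=\tr\{[g(\R),\theta]\theta\}
=2\tr\{g(\R)\theta^2\}$. As $\delta\theta=-\theta^2$, the right side of the
display equals $2\,\delta\tr\{g(\R)\theta\}$.
\end{proof}

In \cite{Qiang}, formula \eqref{BC formula} and the heat kernel formula are
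written with $\del\delbar$ in place of $\delbar\del$. Our sign agrees with the
line bundle example above, and it has no effect on the classes.

\begin{thebibliography}{BGS88}

\bibitem[BC65]{BC}
R.~Bott and S.~S.~Chern,
Hermitian vector bundles and the equidistribution of the zeroes of their
holomorphic sections,
\emph{Acta Math.} 114 (1965), 71--112.

\bibitem[BGS88]{BGS}
J.-M.~Bismut, H.~Gillet and C.~Soul\'e,
Analytic torsion and holomorphic determinant bundles I. Bott--Chern forms and
analytic torsion,
\emph{Comm. Math. Phys.} 115 (1988), 49--78.

\bibitem[Blo10]{Block}
J.~Block,
Duality and equivalence of module categories in noncommutative geometry,
\emph{CRM Proc. Lecture Notes} 50, Amer. Math. Soc., 2010.

\bibitem[BR22]{BR}
A.~Bondal and A.~Rosly,
Coherent sheaves, Chern classes, and superconnections on compact
complex-analytic manifolds,
arXiv:2211.11112.

\bibitem[BSW23]{BSW}
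J.-M.~Bismut, S.~Shen and Z.~Wei,
\emph{Coherent sheaves, superconnections, and Riemann--Roch--Grothendieck},
Progress in Mathematics 347, Birkh\"auser, 2023; arXiv:2102.08129.

\bibitem[Don87]{Donaldson}
S.~K.~Donaldson,
Infinite determinants, stable bundles and curvature,
\emph{Duke Math. J.} 54 (1987), 231--247.

\bibitem[KSY26]{KSY}
J.~Kryczka, A.~Sheshmani and S.-T.~Yau,
A Donaldson--Uhlenbeck--Yau correspondence for objects of the derived category,
arXiv:2612.39564.

\bibitem[Qia16]{Qiang}
H.~Qiang,
On the Bott--Chern characteristic classes for coherent sheaves,
arXiv:1611.04238.

\bibitem[Qui85]{Quillen}
D.~Quillen,
Superconnections and the Chern character,
\emph{Topology} 24 (1985), 89--95.

\bibitem[Voi02]{Voisin}
C.~Voisin,
A counterexample to the Hodge conjecture extended to K\"ahler varieties,
\emph{Int. Math. Res. Not.} 2002, no.~20, 1057--1075.

\end{thebibliography}
\end{document}
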